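\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ld}{\lambda}
\newcommand{\af}{\alpha}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\re}{\mathrm{re}}
\DeclareMathOperator{\ch}{ch}
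\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eu}{eu}

\begin{document}
\title[Homomorphisms and linkage for affine Weyl modules]{Homomorphisms and linkage for Weyl modules over affine Lie algebras in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Carter--Payne type theorem for affine Lie algebras in characteristic $p$. It corrects a theorem of Lai and needs neither his goodness nor his smallness hypothesis. We also decide the linkage conjecture of Lai and Wang for every type and every prime. For untwisted ADE types we show that all Weyl modules of level $k$ are irreducible when $p\equiv 1 \pmod{k+h^\vee}$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The composition factors of the Weyl modules $V(\ld)$ of a reductive group in characteristic $p$ are restricted by Andersen's strong linkage principle \cite{And80} and by Jantzen's sum formula \cite[II.8.19]{Jan03}. Homomorphisms between Weyl modules give information in the other direction. Let $\ld$ and $\mu=\ld-D\gamma$ be dominant, where $\gamma$ is a positive real root and $D\in\ZZ_{>0}$, and put
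\[
N=\g{\ld+\rho,\gamma^\vee}-D>0 .
\]
One calls $\mu$ \emph{$\gamma$-mirrored} to $\ld$ if $N$ is divisible by a power of $p$ larger than $D$. In type $A$, Carter and Payne \cite{CP80} showed that there is then a nonzero homomorphism $V(\mu)\to V(\ld)$; see \cite{LM10} for a $q$-analogue. Franklin \cite{Fr88} approached the other finite types through integral Shapovalov elements.

For affine Lie algebras, De Concini--Kac--Kazhdan \cite{DKK89} and Brundan--Kleshchev \cite{BK02} determined when the basic representation of ADE type stays irreducible modulo $p$. Lai \cite{Lai} adapted Franklin's method to arbitrary level. Write $\gamma=\sum g_i\af_i$ and $\gamma^\vee=\sum g_i^\vee h_i$. The main theorem of \cite{Lai} asserts that a $\gamma$-mirrored pair admits a nonzero homomorphism if some node $\eta$ satisfies two conditions. The first is \emph{goodness}: $p\nmid g_\eta^\vee$, and $\af_\eta$ has the length of $\gamma$. The second is \emph{smallness}: $Dg_\eta$ is less than both $\g{\ld+\rho,\af_\eta^\vee}$ and the $p$-part of $N$. For a given $\ld$ these allow only finitely many roots and primes. It also turns out that they are not sufficient: Example \ref{exa:false} gives a counterexample for every odd $p$.

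We replace both conditions by one inequality. Normalize the invariant form so that the numbers $d_i=(\af_i,\af_i)/2$ are coprime positive integers, and let $d_\gamma=(\gamma,\gamma)/2$. Let $\ell$ be the $p$-part of $d_\gamma N$, let $\ell_i=\ell/\gcd(\ell,d_i)$, and let $\ell_*=\min_i\ell_i$. Define
\begin{gather*}
S=\{i \mid Dg_i<\g{\ld+\rho,\af_i^\vee}\text{ and }Dg_i<\ell_i\},\\
G=\gcd\big(d_\gamma N/\ell,\ (g_i)_{i\in S}\big),\qquad
G^\vee=\gcd\big(N/\ell_*,\ (g_i^\vee)_{i\in S}\big).
\end{gather*}
The set $S$ of \emph{small} nodes may be empty.

\begin{thmA}
Let the affine type and the prime $p$ be arbitrary. Let $\ld$ and $\mu=\ld-D\gamma$ be dominant integral weights, with $\mu$ $\gamma$-mirrored to $\ld$. Suppose that for every $j\notin S$,
\begin{equation}\label{eq:star}
d_j\,\g{\ld+\rho,\af_j^\vee}\,\g{\mu+\rho,\af_j^\vee}>(GG^\vee-1)\,d_\gamma D^2 .
\end{equation}
Then there is a nonzero homomorphism $V(\mu)\to V(\ld)$.
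\end{thmA}

For untwisted ADE types, write $N=Mp^e$ with $p\nmid M$. Then $G=G^\vee=\gcd(M,(g_i)_{i\in S})$, and \eqref{eq:star} is automatic when this number is $1$. In particular, \emph{if $N$ is a power of $p$, every $\gamma$-mirrored pair admits a nonzero homomorphism}. A single Weyl module can thus receive infinitely many homomorphisms, for infinitely many primes (Example \ref{exa:inf}). In any type, Lai's hypotheses imply that $\eta\in S$ and that $G$ and $G^\vee$ divide $g_\eta$, so his conclusion stands if $g_\eta=1$, for instance. In type $\widetilde A_1$, within his range and for large $p$, the inequality \eqref{eq:star} is necessary as well as sufficient (Theorem \ref{thm:sharp}). We do not obtain a necessary and sufficient condition in general.

The proof first constructs the homomorphism for a quantum affine algebra at a root of unity. There a map of Verma modules can only fail to descend if some chain of linked weights from $\mu$ to $\ld$ reaches a wall of the dominant chamber, or passes through one of the weights $\ld-\ell_i\af_i$. The Casimir eigenvalue bounds the length of a chain, and \eqref{eq:star} says that these detours are too long.

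The same tools settle the strong linkage principle conjectured by Lai and Wang \cite[Conjecture 6.1]{Lai}. Let $C$ be the Cartan matrix of the underlying simple Lie algebra. The conjecture holds if and only if $p=2$ or $p\nmid\det C$, and a modified version holds for all $p$ (Theorem \ref{thm:link}).

Finally, we show that the mirror condition alone is far from sufficient. For untwisted ADE types we prove a Jantzen sum formula (Theorem \ref{thm:sum}). It implies that every Weyl module of level $k$ is irreducible when $p\equiv1\pmod{k+h^\vee}$ (Corollary \ref{cor:irr}).

\subsection{}
Section 2 fixes notation. Section 3 computes the part of the integral Shapovalov determinant that comes from real roots. Section 4 estimates the length of chains of linked weights. Section 5 proves the Main Theorem and its sharpness. Section 6 treats the linkage conjecture, and Section 7 the sum formula.

\section{Preliminaries}
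\subsection{Affine Lie algebras}
Let $\fg$ be the (possibly twisted) affinization of a simple Lie algebra $\fg'$ with Cartan matrix $C$. We follow \cite{Kac90,Lai}. The simple roots, simple coroots and fundamental weights are $\af_i,h_i,\varpi_i$, for $i\in I=\{0,\dots,r\}$. The symbols $Q$, $Q^+$, $\Phi^+$, $\Phi_\re$, $\delta$, $\rho$, $W$, $s_i$, $h^\vee$ have their usual meaning. The sets of integral and of dominant integral weights are $X$ and $X^+$. We write $P$ for Kostant's partition function and put $d_\beta=(\beta,\beta)/2$.

On $\RR Q$ the function $|\xi|=(\xi,\xi)^{1/2}$ is a $W$-invariant seminorm, which vanishes exactly on $\RR\delta$. For a real root $\beta$ let $s_{\beta,m}(x)=s_\beta(x)+m\beta$. If $y-x\in Q$, then
\begin{equation}\label{eq:dist}
|s_{\af_i,m}(y)-x|^2=|y-x|^2+2d_i\,(x(h_i)-m)(y(h_i)-m).
\end{equation}
We put $c(x,y)=\frac12\big((y,y)-(x,x)\big)$.

\subsection{Steps}
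A \emph{step} $x\to y$ in $X$ is of one of two kinds. In an \emph{imaginary step}, $y=x+s\delta$ with $s\in\ZZ_{>0}$. In a \emph{real step of type $(\beta,m)$}, where $\beta\in\Phi^+_\re$ and $m\in\ZZ$, we have $y=s_{\beta,m}(x)=x+n\beta$ with $n>0$. In the latter case
\begin{equation}\label{eq:cost}
m=\g{x,\beta^\vee}+n=\g{y,\beta^\vee}-n,\qquad
c(x,y)=d_\beta mn=m\sqrt{d_\beta/2}\;|y-x| .
\end{equation}
The \emph{length} of a step is $|y-x|$. A \emph{chain} is a finite, possibly empty, sequence of consecutive steps.

\subsection{Quantum groups and Verma modules}\label{pre:q}
Let $\cA=\ZZ[q,q^{-1}]$, $q_\beta=q^{d_\beta}$ and $q_i=q^{d_i}$. Let $U^+_\cA$ and $U^-_\cA$ be Lusztig's forms \cite{Lus93}, generated by the divided powers $E_i^{(n)}$ and $F_i^{(n)}$, where $[E_i,F_i]=(K_i-K_i^{-1})/(q_i-q_i^{-1})$. Modules are graded by $X$. Unless we say otherwise, $K_i$ acts in weight $\nu$ by $q^{(\nu,\af_i)}$. A nonzero weight vector is \emph{singular} if all $E_i^{(n)}$ with $n>0$ kill it.

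Let $\KK$ be an algebraically closed field of characteristic $p$. Given a power $\ell$ of $p$, choose $\zeta\in\CC^\times$ of $p$-power order such that $\zeta^2$ has order $\ell$. Put $\ell_\beta=\ell/\gcd(\ell,d_\beta)$ and $\ell_i=\ell_{\af_i}$. Since $d_\beta\g{\af,\beta^\vee}=d_\af\g{\beta,\af^\vee}$, we have
\begin{equation}\label{eq:div}
\g{\ell_\af\af,\beta^\vee}\in\ell_\beta\ZZ\qquad(\af,\beta\in\Phi_\re).
\end{equation}
We work in three settings.
\begin{enumerate}
\item[(P)] The field is $\KK$ and $q=1$. This is the setting of \cite{Lai}. Here we write $e_i,f_i,U_\ZZ,U_\KK$ for the generators, the Kostant form and the hyperalgebra.
\item[(Z)] The field is $\CC$ and $q=\zeta$.
\item[(T)] The field is $\CC((\hbar))$ and $q=\zeta e^\hbar$. A \emph{twist} $\kappa\in\sum\CC\varpi_i$ is fixed, and $K_i$ acts in weight $\nu$ by $q^{(\nu,\af_i)}e^{-\hbar(\kappa,\af_i)}$.
\end{enumerate}
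In each setting, $M(\nu)$ is the Verma module of highest weight $\nu\in X$, and $L(\nu)$ is its simple quotient.

\subsection{Weyl modules}
For $\ld\in X^+$ let
\begin{equation}\label{eq:weyl}
V_\cA(\ld)=U_\cA^-\Big/\sum_{i\in I,\ n>\ld(h_i)}U_\cA^-F_i^{(n)} .
\end{equation}
This module is free over $\cA$, has the Weyl--Kac character, and specializes at $q=1$ to the lattice $V_\ZZ(\ld)$ generated by the highest weight vector of the simple $\fg$-module \cite[14.3.2, 14.4.11, 33.1]{Lus93}. The \emph{Weyl module} is $V(\ld)=V_\ZZ(\ld)\otimes\KK$. We write $V_\zeta(\ld)$ for the specialization in (Z).

\begin{lem}\label{lem:spec}
Let $\ld,\mu\in X^+$. If $V_\zeta(\ld)$ has a singular vector of weight $\mu$, then $\Hom(V(\mu),V(\ld))\ne0$.
\end{lem}
\begin{proof}
Consider the map $\bigoplus_{i,n>0}E_i^{(n)}$ on $V_\cA(\ld)_\mu$. Its minors of size $\operatorname{rank}V_\cA(\ld)_\mu$ vanish at $\zeta$. There is a ring homomorphism $\ZZ[\zeta]\to\KK$ with $\zeta\mapsto1$, so they vanish in $\KK$ too. Thus $V(\ld)$ has a singular vector of weight $\mu$. For each $i$ it generates a finite-dimensional $SL_2$-module, so it is killed by $f_i^{(n)}$ for $n>\mu(h_i)$. Now apply \eqref{eq:weyl} to $\mu$.
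\end{proof}

\section{The integral Shapovalov determinant}
\subsection{The real factors}
Consider the Verma module over $\QQ(q)[z_i^{\pm1}]$ whose generator $v$ satisfies $K_iv=z_iv$. Write $z^\xi=\prod z_i^{n_i}$ for $\xi=\sum n_i\af_i$. For homogeneous $u\in U^-_\cA$ we have \cite[3.1.6]{Lus93}
\begin{equation}\label{eq:E}
E_iuv=\frac{z_iu'-z_i^{-1}u''}{q_i-q_i^{-1}}\,v,
\end{equation}
where $u',u''\in U_\cA^-$ are, up to powers of $q$, the skew derivatives ${}_ir(u)$ and $r_i(u)$.

For $\xi\in Q^+$, pair $a\in U^+_{\cA,\xi}$ with $b\in U^-_{\cA,-\xi}$ by taking the coefficient of $v$ in $abv$. Let $\Delta_\xi$ be the determinant of this pairing in $\cA$-bases. It is defined up to $\pm q^\ZZ$, and we ignore such factors. The quantum Kac--Kazhdan formula \cite[\S4.1]{Jos95} states that
\begin{equation}\label{eq:KK}
\Delta_\xi=a_\xi\prod_{\beta\in\Phi^+}\prod_{n\ge1}\phi_{\beta,n}^{\,\dim\fg_\beta\cdot P(\xi-n\beta)}
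\end{equation}
with $a_\xi\in\QQ(q)^\times$, where
\[
\phi_{\beta,n}=z^\beta q^{(\rho,\beta)-nd_\beta}-z^{-\beta}q^{nd_\beta-(\rho,\beta)} .
\]
In order to specialize we must control $a_\xi$. In finite types a PBW basis does this (see \cite{Lab25}); we use the braid symmetries. Define $J_\eta$, for $0\neq\eta\in Q^+$, recursively by $\Delta_\xi=\prod_\eta J_\eta^{P(\xi-\eta)}$.

\begin{prop}\label{prop:J}
For $\beta\in\Phi^+_\re$ and $n\geq1$ we have $J_{n\beta}=\phi_{\beta,n}/(q_\beta^n-q_\beta^{-n})$. If $\eta$ is not a multiple of a root, then $J_\eta=1$.
\end{prop}
\begin{proof}
Identify $U_\cA^\pm$ with Lusztig's algebra $\mathbf f_\cA$. Comparing the highest powers of $z$ in \eqref{eq:E} and \eqref{eq:KK} shows that $a_\xi$ is the Gram determinant of Lusztig's form on $\mathbf f_{\cA,\xi}$.

Write $[a]$ for the class of $a$ in $\QQ(q)^\times/\pm q^\ZZ$, with additive notation. For a $Q^+$-graded $\cA$-lattice $\Lambda$ with a nondegenerate form and $\Lambda_0=\cA$, put
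\[
B(\Lambda)=\Big(\sum_\xi[\det\Lambda_\xi]\,e^\xi\Big)\Big/\Big(\sum_\xi\operatorname{rank}\Lambda_\xi\;e^\xi\Big).
\]
Then $B$ is additive on tensor products. If $B(\mathbf f_\cA)=\sum b_\eta e^\eta$, then $[a_\xi]=\sum_\eta P(\xi-\eta)b_\eta$.

Fix $i$, and let $\Lambda'$ and $\Lambda''$ be the kernels of ${}_ir$ and $r_i$ in $\mathbf f_\cA$. For $u\in\ker{}_ir$ we have ${}_ir(\theta_i^{(n)}u)=q_i^{n-1}\theta_i^{(n-1)}u$. It follows that the decomposition $\mathbf f=\bigoplus_n\theta_i^{(n)}\ker{}_ir$ of \cite[38.1]{Lus93} holds over $\cA$, and that it is an isometry $\mathbf f_\cA\cong\Theta\otimes\Lambda'$, where $\Theta=\bigoplus_n\cA\theta_i^{(n)}$. Likewise $\mathbf f_\cA\cong\Lambda''\otimes\Theta$. By \cite[38.1.6, 38.2.1, 41.1.2]{Lus93}, the braid symmetry $T''_{i,1}$ is an isometry $\Lambda'\to\Lambda''$ which acts on degrees by $s_i$. Finally, \cite[1.4.4]{Lus93} gives $B(\Theta)=-\sum_{n\ge1}[q_i^n-q_i^{-n}]e^{n\af_i}$. Hence
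\[
b_{n\af_i}=-[q_i^n-q_i^{-n}],\qquad b_\eta=b_{s_i\eta}\quad(\eta\notin\ZZ\af_i),
\]
where $b_\eta=0$ for $\eta\notin Q^+$.

If $\eta\in Q^+\setminus\ZZ\delta$, then $(\eta,\eta)>0$, so $s_i\eta<\eta$ for some $i$. Induction on the height gives $b_{n\beta}=-[q_\beta^n-q_\beta^{-n}]$ for real $\beta$, and $b_\eta=0$ when $\eta$ is not a multiple of a root. Now use \eqref{eq:KK}.
\end{proof}

Put $z_i=q^{(\nu,\af_i)}$ with $\nu$ sufficiently dominant, and then put $q=1$. We find that the classical analogues $J_\eta(\nu)$, which are rational functions of $\nu$, satisfy
\begin{equation}\label{eq:Jcl}
J_{n\beta}(\nu)=\pm\frac{\g{\nu+\rho,\beta^\vee}-n}{n}\qquad(\beta\in\Phi_\re^+),
\end{equation}
and that $J_\eta(\nu)=\pm1$ if $\eta$ is not a multiple of a root.

\subsection{Composition factors and singular vectors}
\begin{prop}\label{prop:chain}
If $[M(\nu):L(\mu)]\ne0$, then there is a chain from $\mu+\rho$ to $\nu+\rho$ in which every real step, of type $(\beta,m)$ say, satisfies
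\[
p\mid m\ \text{ in \textup{(P)}},\qquad
\ell_\beta\mid m\ \text{ in \textup{(Z)}},\qquad
\ell_\beta\mid m\text{ and }m=\g{\kappa,\beta^\vee}\ \text{ in \textup{(T)}} .
\]
Moreover, $[M(x-\rho):L(\mu)]\neq0$ for every member $x$ of this chain.
\end{prop}
\begin{proof}
Assume $\mu\neq\nu$. We lift $M(\nu)$ to a Verma module over a discrete valuation ring $R$, in such a way that $\Delta_\xi\neq0$ for $\xi\le\nu-\mu$.

In (T), take $R=\CC((\hbar))[[t]]$ and multiply each $z_i$ by $1+t$.

In (Z), take $R=\CC[[\hbar]]$, $q=\zeta e^\hbar$ and $z_i=q^{(\nu,\af_i)}e^{\hbar^2}$. The divided powers act through quantum binomial coefficients in the $K_i$. In such a coefficient each factor of the denominator has valuation at most one, and the numerator has at least as many non-unit factors. So the perturbation by $e^{\hbar^2}$ keeps it in $R$ and does not change it modulo $\hbar$.

In (P), the multiplicities $[M(\nu'):L(\mu)]$ for $\mu\le\nu'\le\nu$ are determined by the ranks modulo $p$ of finitely many Gram matrices. Their entries are integer-valued polynomials in the highest weight. Adding $p^A\rho$ to all weights, with $A$ large, therefore affects neither the hypothesis nor the conclusion. So we may assume that $\nu$ is very dominant, and take $R=\ZZ_{(p)}$.

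Let $\operatorname{val}$ be the valuation of $R$. The Jantzen filtration of $M(\nu)$ has $M^1$ equal to the maximal submodule. In weights $\geq\mu$ it satisfies
\[
\sum_{j>0}\ch M^j=\sum_\xi \operatorname{val}(\Delta_\xi)\,e^{\nu-\xi}=\sum_\eta \operatorname{val}(J_\eta)\ch M(\nu-\eta).
\]
Since $L(\mu)$ occurs on the left, some $\eta$ has $\operatorname{val}(J_\eta)>0$ and $[M(\nu-\eta):L(\mu)]\neq0$. By Proposition \ref{prop:J} and \eqref{eq:Jcl}, $\nu+\rho-\eta\to\nu+\rho$ is a step of the required kind. Induction on the height of $\nu-\mu$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:sing}
Work in \textup{(T)}. Let $\gamma\in\Phi_\re^+$ and $D\in\ZZ_{>0}$, and suppose that $\g{\nu+\rho,\gamma^\vee}-D=\g{\kappa,\gamma^\vee}\in\ell_\gamma\ZZ$. Then $M(\nu)$ has a singular vector of weight $\nu-D\gamma$.
\end{lem}
\begin{proof}
The parameters $z_i$ of $M(\nu)$ lie on the hypersurface $\phi_{\gamma,D}=0$. Since $q$ is not a root of unity, no $\phi_{\beta,n}$ with $n\beta<D\gamma$ vanishes on a component of this hypersurface. At a general point of it, the pairing is therefore degenerate in degree $D\gamma$ and nondegenerate in all smaller degrees. So $\bigoplus_iE_i$ has a kernel in degree $D\gamma$. This is a closed condition, and hence it holds on the whole hypersurface.
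\end{proof}

\section{Linkage between dominant weights}
In this section all weights have positive level, and a real step of type $(\beta,m)$ is allowed only if $\ell_\beta\mid m$. We write $x\preceq y$ if there is a chain from $x$ to $y$. By \eqref{eq:div}, the reflections $s_{\beta,m}$ with $\ell_\beta\mid m$ are permuted by conjugation with one another.

\subsection{Two lemmas on reflections}
\begin{lem}\label{lem:lift}
Suppose that $z\preceq y$ and $z(h_i)<0\le y(h_i)$. Let $m\le 0$ be the least multiple of $\ell_i$ exceeding $z(h_i)$. Then $s_{\af_i,m}(z)\preceq y$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the group generated by the $s_{\af_i,k}$ with $k\in\ell_i\ZZ$. Each $\Gamma$-orbit is totally ordered by $\preceq$, according to the value at $h_i$. Let $u^\circ$ be the point of $\Gamma u$ whose value at $h_i$ lies in $[0,\ell_i]$.

We claim that $u^\circ\preceq w^\circ$ for every step $u\to w$. For a step along $\af_i$ the two points coincide. For any other step, $gu\to gw$ is a step for all $g\in\Gamma$. We can choose $g$ with $(gu)(h_i)\ge0$ and $(gw)(h_i)\le\ell_i$. Indeed, if a multiple of $\ell_i$ lies weakly between $u(h_i)$ and $w(h_i)$, move it to $0$ or $\ell_i$, and reflect in it if necessary. Otherwise move both values into $[0,\ell_i]$. Then $u^\circ\preceq gu\preceq gw\preceq w^\circ$, as claimed.

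The point $s_{\af_i,m}(z)$ is the successor of $z$ in $\Gamma z$. Hence $s_{\af_i,m}(z)\preceq z^\circ\preceq y^\circ\preceq y$.
\end{proof}

\begin{lem}\label{lem:dih}
Let $x\to z$ be a step, let $m\in\ell_i\ZZ$ satisfy $z(h_i)<m\le x(h_i)$, and let $z'=s_{\af_i,m}(z)$, so that $z'>z$. If $x(h_i)=m$, then $x\to z'$ is a step of length $|z-x|$. If $x(h_i)>m$, then there is a chain from $x$ to $z'$ whose steps are all shorter than $|z-x|$.
\end{lem}
\begin{proof}
The given step is real, of type $(\beta,m')$ say, and $(\beta,\af_i)<0$. Let $s=s_{\af_i,m}$ and $t=s_{\beta,m'}$, so that $z'=st(x)$. If $x(h_i)=m$, then $z'=sts(x)$, which gives the first assertion.

Let $x(h_i)>m$. Then $|z'-x|<|z-x|$ by \eqref{eq:dist}. The roots $\af_i,\beta$ form a base of a root system $\Psi$ of rank two, of finite or affine type. As $s$ and $t$ have a common fixed point, the group they generate maps isomorphically onto the Weyl group of $\Psi$. Let $r_\xi$ be the element lying over $s_\xi$.

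Order the positive real roots of $\Psi$ by angle. Starting from $\af_i$ they are $\af_i,\ s_i\beta,\ s_is_\beta\af_i,\dots$, and similarly starting from $\beta$. So neighbours $\xi,\xi'$ satisfy $(\xi,\xi')=-(\af_i,\beta)>0$ and $r_{\xi'}r_\xi=(st)^{\pm1}$.

The vector $z'-x$ is a positive combination of $\af_i$ and $\beta$. If it is a multiple of $\delta$, then $x\to z'$ is an imaginary step. Otherwise it lies in the cone spanned by two neighbours, which we name so that $st=r_{\xi'}r_\xi$. Then $r_\xi(x)=x+a\xi$ and $z'=r_\xi(x)+b\xi'$ with $a,b\ge0$. This is a chain of at most two steps. Since $(\xi,\xi')>0$, each has length at most $|z'-x|$.
\end{proof}

\subsection{The length estimate}
The proof of part (a) below shows that linked dominant weights are linked through dominant weights. In finite types, results of this kind go back to J.-C.~Ye and J.-P.~Wang.

\begin{prop}\label{prop:len}
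Let $0<\sigma\le\ell_\beta\sqrt{d_\beta/2}$ for all $\beta\in\Phi_\re$, and let $x\preceq y$ be dominant.
\begin{enumerate}
\item[(a)] We have $c(x,y)\ge\sigma|y-x|$.
\item[(b)] Suppose that $c(x,y)<\sigma|s_iy-x|$ for every $\af_i$ occurring in $y-x$. Then every $z$ with $x\preceq z\preceq y$ is dominant, and $x\not\preceq y-\ell_i\af_i$ for all $i\in I$.
\end{enumerate}
\end{prop}
\begin{proof}
A real step that starts at a dominant weight has $m>0$, and hence $m\geq\ell_\beta$. An imaginary step has length $0$ and $c>0$. So \eqref{eq:cost} gives
\begin{equation}\label{eq:one}
c(u,z)\ge\sigma|z-u|\quad\text{for every step $u\to z$ with $u\in X^+$.}
\end{equation}

(a) Assume $x\neq y$. Among the steps $x\to z$ with $z\preceq y$, take a shortest one, and among those take $z$ maximal. If $z(h_i)<0$ for some $i$, then Lemmas \ref{lem:lift} and \ref{lem:dih} contradict this choice. So $z\in X^+$. Now use \eqref{eq:one} and induction on the height of $y-x$.

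(b) Suppose that the interval contains a weight which is not dominant. Then it contains a step $u\to z$ with $u\in X^+$ and $z\notin X^+$. Take a shortest such step, and among those take $z$ maximal. Let $z(h_i)<0$. Then $(y-z)(h_i)>0$, so $\af_i$ occurs in $y-x$.

Let $z'=s_{\af_i,m}(z)\preceq y$ be as in Lemma \ref{lem:lift}. By the choice of $u\to z$, the chain from $u$ to $z'$ given by Lemma \ref{lem:dih} never leaves $X^+$. Thus $z'\in X^+$. If $m=0$, then $z'=s_iz$ and $c(u,z')=c(u,z)$, so (a) and \eqref{eq:one} give
\[
c(x,y)\ge\sigma\big(|u-x|+|z-u|+|s_iy-z|\big)\ge\sigma|s_iy-x| .
\]
If $m<0$, then $z'(h_i)\le m+\ell_i\le0$. So $s_iz'=z'$, and (a) gives
\[
c(x,y)\ge\sigma\big(|z'-x|+|s_iy-z'|\big)\ge\sigma|s_iy-x| .
\]
Both conclusions contradict the hypothesis.

Now suppose that $x\preceq z:=y-\ell_i\af_i$. Then $\af_i$ occurs in $y-x$. Also $z\preceq y$, because $z$ lies in the orbit $\Gamma y$ considered in Lemma \ref{lem:lift}. So $z$ is dominant, and
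\[
c(z,y)=d_i\ell_i\,(y(h_i)-\ell_i)\ge\sigma\,(y(h_i)-\ell_i)\,|\af_i|=\sigma|s_iy-z| .
\]
Adding $c(x,z)\ge\sigma|z-x|$ gives the same contradiction.
\end{proof}

\section{Homomorphisms between Weyl modules}
\subsection{Reformulation}
Take $\ld,\mu,\gamma,D,N,\ell,S,G,G^\vee$ as in the Main Theorem, and put
\[
x=\mu+\rho,\qquad y=\ld+\rho,\qquad \sigma=N\sqrt{d_\gamma/(2GG^\vee)} .
\]
Then $c(x,y)=d_\gamma DN$. By \eqref{eq:dist}, the hypothesis \eqref{eq:star} is equivalent to
\begin{equation}\label{eq:hyp}
c(x,y)<\sigma|s_jy-x|\qquad\text{for all }j\notin S .
\end{equation}
By Lemma \ref{lem:spec} it suffices to find a singular vector of weight $\mu$ in $V_\zeta(\ld)$. Propositions \ref{prop:I} and \ref{prop:II} do this in two complementary cases, and together they prove the Main Theorem. As in Lepowsky's study of standard maps \cite{Lep77}, the point is to keep $L(\mu)$ out of the modules $M(s_j\cdot\ld)$.

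\subsection{No small node occurs in $\gamma$}
Let $Q_\ell=\sum_i\ZZ\ell_i\af_i$. The next lemma is usually derived from the quantum Frobenius map. We give a direct proof, which needs no restriction on $\ell$.

\begin{lem}\label{lem:frob}
Work in \textup{(Z)}, and let $\omega\in X$ satisfy $\ell_i\mid\omega(h_i)$ for all $i$. Then all weights of $L(\omega)$ lie in $\omega+Q_\ell$.
\end{lem}
\begin{proof}
Write $L=L(\omega)$, and suppose that $\nu$ is maximal among its weights outside $\omega+Q_\ell$. The space $L_\nu$ is spanned by vectors $F_j^{(n)}u$, where $u$ has weight in $\omega+Q_\ell$. Here $\ell_j\nmid n$, and $j$ is determined by $\nu$. Since $[n]_j\neq0$, it follows that $L_\nu=F_jL_{\nu+\af_j}$, and so $\nu+\af_j\in\omega+Q_\ell$.

Let $u\in L_{\nu+\af_j}$. Then $E_ju=0$ by the maximality of $\nu$. So $E_jF_ju=[(\nu+\af_j)(h_j)]_j\,u=0$ by \eqref{eq:div}. Thus $E_j$ kills $L_\nu$, and so does $E_j^{(n)}$ when $\ell_j\nmid n$. Every other $E_i^{(n)}$ maps $L_\nu$ to a higher weight outside $\omega+Q_\ell$, and so kills it too. This contradicts the simplicity of $L$.
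\end{proof}

\begin{prop}\label{prop:I}
If \eqref{eq:hyp} holds and $g_i=0$ for all $i\in S$, then $V_\zeta(\ld)$ has a singular vector of weight $\mu$.
\end{prop}
\begin{proof}
Here $G=d_\gamma N/\ell$ and $G^\vee=N/\ell_*$. So $\sigma^2=\ell\ell_*/2\le d_\beta\ell_\beta^2/2$ for all real $\beta$, and Proposition \ref{prop:len}(b) applies to the step $x\to y$.

For $1\neq w\in W$, the weight $wy\preceq y$ is not dominant. For $0\neq\xi\in Q_\ell\cap Q^+$, we have $y-\xi\preceq y-\ell_i\af_i$ for some $i$. So Proposition \ref{prop:chain} gives, in (Z),
\begin{equation}\label{eq:van}
[M(w\cdot\ld):L(\mu)]=0\quad\text{and}\quad[M(\ld-\xi):L(\mu)]=0
\end{equation}
for all such $w$ and $\xi$.

Write $\gamma=w'\af_k$ with $w'\in W$, and let $\omega=Nw'\varpi_k$. Then $\g{\omega,\gamma^\vee}=N$. Also $d_i\omega(h_i)\in Nd_\gamma\ZZ$, so $\ell_i\mid\omega(h_i)$ for all $i$. Apply Lemma \ref{lem:sing} to $\ld-\omega$ with twist $0$. Scale the resulting vector to be primitive over $\CC[[\hbar]]$, and reduce it modulo $\hbar$. This gives a singular vector $u\in M(\ld-\omega)$ of weight $\mu-\omega$ in (Z).

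Let $v_\omega$ be the highest weight vector of $L(\omega)$. Then $u\otimes v_\omega$ is a singular vector of weight $\mu$ in $M(\ld-\omega)\otimes L(\omega)$. This tensor product contains $M(\ld)$. By Lemma \ref{lem:frob}, the character of the quotient is a sum of characters $\ch M(\ld-\xi)$ with $0\ne\xi\in Q_\ell\cap Q^+$. So \eqref{eq:van} forces $u\otimes v_\omega\in M(\ld)$.

Finally, \eqref{eq:van} and the Weyl--Kac formula give $[V_\zeta(\ld):L(\mu)]=[M(\ld):L(\mu)]$. The kernel of $M(\ld)\to V_\zeta(\ld)$ therefore has no composition factor $L(\mu)$, and the singular vector survives.
\end{proof}

\subsection{Some small node occurs in $\gamma$}
The idea of moving $\ld$ along the fundamental weight of a small node is due to Franklin, and is also used in \cite{Lai}.

\begin{prop}\label{prop:II}
If \eqref{eq:hyp} holds and $g_i\ne0$ for some $i\in S$, then $V_\zeta(\ld)$ has a singular vector of weight $\mu$.
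\end{prop}
\begin{proof}
Let $J=I\setminus S$. The parabolic subgroup $W_J$ is finite, because $S\neq\varnothing$. Choose $\kappa=\sum_{i\in S}\kappa_i\varpi_i$ generic subject to $\g{\kappa,\gamma^\vee}=N$. By this we mean that, for $b\in\QQ^S$, the number $\sum b_i\kappa_i$ is rational only if $b$ is proportional to $(g_i^\vee)_{i\in S}$. Work in (T) with this twist. By Lemma \ref{lem:sing}, $M(\ld)$ has a singular vector $u$ of weight $\mu$.

\emph{Step 1: the possible real steps.} Consider a real step $z\to z'$ of type $(\beta,m)$, with $m=\g{\kappa,\beta^\vee}\in\ell_\beta\ZZ$. By genericity there is a rational $\tau\ge0$ such that $h_i$ has coefficient $\tau g_i^\vee$ in $\beta^\vee$ for all $i\in S$. Then $m=\tau N$. If $\tau=0$, then $s_\beta\in W_J$ and $z'=s_\beta z$, and $\g{z,\beta^\vee}<0$. We call such a step a \emph{jump}; it has $c(z,z')=0$.

Suppose that $\tau>0$, and let $\tau'=\tau d_\beta/d_\gamma$. For $i\in S$, the coefficient of $\af_i$ in $\beta$ is $\tau'g_i$. The numbers $\tau N/\ell_*=m/\ell_*$ and $\tau'd_\gamma N/\ell=d_\beta m/\ell$ are integers. Hence $\tau G^\vee$ and $\tau'G$ are positive integers, and
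\[
m^2d_\beta/2=\tau\tau'N^2d_\gamma/2\ge\sigma^2 .
\]
By \eqref{eq:cost}, $c(z,z')\ge\sigma|z'-z|$. This inequality also holds for imaginary steps.

\emph{Step 2: $[M(s_j\cdot\ld):L(\mu)]=0$ for all $j\in J$.} Otherwise Proposition \ref{prop:chain} gives a chain from $x$ to $s_jy$ whose real steps are as in Step 1. Let
\[
\mathcal C=\{z\in x+\RR Q\mid z(h_i)\ge0\text{ for all }i\in J\},
\]
and let $\pi$ be the map folding $x+\RR Q$ onto $\mathcal C$ by means of $W_J$. Apply $\pi$ to the segments of all steps other than jumps. The two ends of a jump have the same image. So we obtain a continuous path from $x$ to $y$, whose length is at most $c(x,s_jy)/\sigma=c(x,y)/\sigma$.

The first step of the chain that leaves $\mathcal C$ is not a jump. Hence the path contains a point $z$ with $s_iz=z$ for some $i\in J$. Then
\[
|s_iy-x|\le|y-z|+|z-x|\le c(x,y)/\sigma,
\]
which contradicts \eqref{eq:hyp}.

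\emph{Step 3: specialization.} By Step 2, $u$ has nonzero image in the quotient of $M(\ld)$ by the images of the $M(s_j\cdot\ld)$, $j\in J$. For $i\in S$ we have $Dg_i\le\ld(h_i)$. So \eqref{eq:weyl} identifies this quotient with $V_\cA(\ld)\otimes\CC((\hbar))$ in weights $\geq\mu$, compatibly with the $F_i$. Scale the image of $u$ to be primitive in $V_\cA(\ld)\otimes\CC[[\hbar]]$, and let $0\neq\bar u\in V_\zeta(\ld)_\mu$ be its reduction.

For $j\in J$ we have $(\kappa,\af_j)=0$. The twisted and untwisted actions of $E_j$ therefore agree, and all $E_j^{(n)}$ kill $\bar u$. Now let $i\in S$. If $n>Dg_i$, then $E_i^{(n)}\bar u=0$ for weight reasons. If $1\le n\le Dg_i$, then $n<\ell_i$, so $q_i-q_i^{-1}$ and $[n]_i!$ are units in $\CC[[\hbar]]$. By \eqref{eq:E}, the two actions of $E_i$ then agree modulo $\hbar$. So $E_i\bar u=0$, and hence $E_i^{(n)}\bar u=0$. Thus $\bar u$ is singular.
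\end{proof}

\subsection{Type $\widetilde A_1$}
\begin{exa}\label{exa:inf}
Let $\ld=2\varpi_0+\varpi_1$, $\gamma=\af_0+j\delta$ and $D=1$, so that $N=2+5j$. The Main Theorem gives a nonzero map $V(\ld-\gamma)\to V(\ld)$ whenever $2+5j$ is a power of $p$. For every prime $p\equiv\pm2\pmod5$ there are infinitely many such $j$, so $V(\ld)$ has infinite length. The case $j=1$, $p=7$ is the example in \cite{Lai}.
\end{exa}

\begin{exa}\label{exa:false}
Let $p$ be odd, $\ld=(p-1)\varpi_0$, $\gamma=2\af_0+\af_1$ and $D=1$. Then $\mu$ is dominant and $N=2p$. The hypotheses of \cite[Theorem 5.10]{Lai} hold with $\eta=0$. Let $v$ be the highest weight vector of $V(\ld)$. Since $f_1v=0$, the space $V(\ld)_\mu$ is spanned by $u_1=f_1f_0^{(2)}v$ and $u_2=f_0f_1f_0v$. We have
\begin{align*}
e_0u_1&=-2f_1f_0v, & e_0u_2&=-f_1f_0v,\\
e_1u_1&=4f_0^{(2)}v, & e_1u_2&=4f_0^{(2)}v .
\end{align*}
The vectors $f_1f_0v$ and $f_0^{(2)}v$ are nonzero, and the coefficient matrix has determinant $-4$. Hence $\Hom(V(\mu),V(\ld))=0$.

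The argument of \cite{Lai} fails at its Corollary 5.3: the element $Z_0$ of \cite[Example 4.4]{Lai} evaluates at $\ld$ to $4f_0^2f_1$, which kills $v$. In our notation $S=\{0\}$ and $G=G^\vee=2$, and both sides of \eqref{eq:star} equal $3$.
\end{exa}

\begin{thm}\label{thm:sharp}
In type $\widetilde A_1$, fix $\gamma\in\Phi_\re^+$ with $g_0\geq1$, and fix integers $D,a\ge1$. For all but finitely many $p$ the following holds. Let $\ld$ and $\mu=\ld-D\gamma$ be any $\gamma$-mirrored pair with $\g{\ld+\rho,\af_1^\vee}=a$ and $\g{\ld+\rho,\af_0^\vee}>Dg_0$. Then $\Hom(V(\mu),V(\ld))\neq0$ if and only if \eqref{eq:star} holds for all $j\notin S$.
\end{thm}
\begin{proof}
Write $\gamma=\epsilon\af_1+g_0\delta$ with $\epsilon=\pm1$. Let $k'=(\ld+\rho,\delta)$ and $m=a-\epsilon D$. Then $m>D$ and $N=\epsilon m+g_0k'$. Take $p>Dg_0$, so that $0\in S$. We need only treat the case where \eqref{eq:star} fails. Then $S=\{0\}$ and $G=\gcd(m,g_0)$, and the failure reads $m^2-D^2\le(G^2-1)D^2$. So the integer $u=m/G$ is at most $D$, and $G\geq2$.

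Let $\ld'\in\ld+\QQ\varpi_0$ satisfy $(\ld'+\rho,\delta)=k'_0:=-\epsilon m/g_0$, and let $\mu'=\ld'-D\gamma$. Consider the positive roots
\[
\beta_1=(g_0/G)\delta-\af_1,\qquad\beta_2=\gamma-\epsilon(g_0/G)\delta .
\]
Start from $s_1(\ld'+\rho)$. The reflection $s_{\beta_1}$ subtracts $(a-\epsilon u)\beta_1$, and then $s_{\beta_2}$ subtracts $(D-u)\beta_2$. Both coefficients are non-negative integers, and the result is $\mu'+\rho$. By \cite[Theorem 2]{KK79}, $L(\mu')$ occurs in $M(s_1\cdot\ld')$ over $\CC$.

The weight $\ld'$ is not critical. By \cite{KT00}, the nonzero multiplicities in $M(\ld')$ are values at $1$ of (inverse) Kazhdan--Lusztig polynomials of a dihedral group, so they equal $1$. Therefore $M(\ld')/M(s_1\cdot\ld')$ has no singular vector of weight $\mu'$.

In weights $\ge\mu$, the lattice $V_\ZZ(\ld)$ equals $U_\ZZ^-/\sum_{n\ge a}U_\ZZ^-f_1^{(n)}$. So the matrix of $e_0\oplus e_1$ on $V_\ZZ(\ld)_\mu$ is a fixed matrix over $\ZZ[k']$. We have shown that it is injective at $k'=k'_0$. Since $p\mid N$, we have $k'\equiv k'_0\pmod p$. So it is injective modulo $p$ for all but finitely many $p$.
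\end{proof}

\begin{rmk}
In general \eqref{eq:star} is not necessary. In type $\widetilde E_6$ with $p=3$, let both $\gamma$ and the finite part of $\ld$ be the highest root of $E_6$, and let $D=1$. Then $G=4$ and \eqref{eq:star} fails. Yet the centre of the Lie algebra of simply connected $E_6$ provides a singular vector of weight $\mu$.
\end{rmk}

\section{The strong linkage principle}
\subsection{The conjecture}
In this section we work in (P). Write $\nu'\uparrow\nu$ if $\nu-\nu'=n\beta$ for some $\beta\in\Phi^+$ and $n\in\ZZ_{>0}$ with
\[
n(\beta,\beta)\equiv2(\nu+\rho,\beta)\pmod p .
\]
Lai and Wang \cite[Conjecture 6.1]{Lai} predict that $[V(\ld):L(\mu)]\ne0$ implies $\mu=\ld$ or $\mu\uparrow\cdots\uparrow\ld$. We read the congruence with our integral normalization of the form. For Verma modules over hyperalgebras of finite type, compare \cite{And21}.

\begin{thm}\label{thm:link}
Let $\fg$ be of any affine type.
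\begin{enumerate}
\item[(a)] If $L(\mu)$ is a composition factor of $M(\ld)$, for instance of $V(\ld)$, then $\mu$ is obtained from $\ld$ by finitely many moves of the forms $\nu\mapsto s_{\beta,mp}\cdot\nu<\nu$ and $\nu\mapsto\nu-s\delta$, with $\beta\in\Phi_\re^+$, $m\in\ZZ$ and $s\in\ZZ_{>0}$.
\item[(b)] If $p\nmid2\det C$, the moves of the second form can be chosen with $p\mid(\nu+\rho,s\delta)$.
\item[(c)] The conjecture holds for $\fg$ and $p$ if and only if $p=2$ or $p\nmid\det C$.
\end{enumerate}
\end{thm}

Thus the conjecture fails exactly in types $A_n^{(1)}$ and $A_n^{(2)}$ for odd $p$ dividing $n+1$, and in types $E_6^{(1)}$ and $E_6^{(2)}$ for $p=3$.

\subsection{The Casimir operator modulo $p$}
\begin{lem}\label{lem:cas}
If $p\nmid2\det C$ and $[M(\nu):L(\mu)]\neq0$, then $p\mid c(\mu+\rho,\nu+\rho)$.
\end{lem}
\begin{proof}
Let $\Omega=\sum_{\beta>0}\sum_af_{\beta,a}e_{\beta,a}$, formed from dual bases of $\fg_{-\beta}$ and $\fg_\beta$. In characteristic $0$ it acts on $M(\nu)_\mu$ by $c(\mu+\rho,\nu+\rho)$ \cite[\S2.6]{Kac90}. We show that the dual bases can be chosen in $U_\ZZ\otimes\ZZ_{(p)}$. Then $\Omega$ acts on every subquotient modulo $p$ and kills its singular vectors, which proves the lemma.

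For a real root $\beta$, take Weyl group conjugates $e_\beta,f_\beta\in U_\ZZ$ of a pair of Chevalley generators. Then $e_\beta$ is dual to $d_\beta f_\beta$.

For the root $s\delta$ we use the loop realization \cite[\S\S7.4, 8.3]{Kac90}. Let $\af_i$ run over those simple roots of the fixed subalgebra of $\fg'$ for which $\beta_i=s\delta-\af_i$ is a root. Put $x_i=[e_i,e_{\beta_i}]$ and $y_i=[f_{\beta_i},f_i]$; these lie in $U_\ZZ$. We have $[x_i,f_{\beta_j}]=c_{ij}e_j$ with $c_{ij}\in\ZZ$, and so $(x_i,y_j)=c_{ij}/d_j$.

The space $\fg_{s\delta}$ is $t^s$ times an eigenspace of the diagram automorphism on the Cartan subalgebra of $\fg'$. The $x_i$ are multiples of its usual basis of twisted orbit sums of simple coroots. Up to conjugation by a diagonal matrix, $(c_{ij})$ is the matrix of $C$ on this eigenspace, except that one row is doubled in type $A_{2l}^{(2)}$. The determinants of $C$ on the eigenspaces are algebraic integers with product $\det C$. So $\det(c_{ij})$ divides $2\det C$, and the basis dual to $(x_i)$ lies in $\sum_j\ZZ_{(p)}y_j$.
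\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Part (a) is Proposition \ref{prop:chain}. For a move $\nu\mapsto\nu-s\delta$ in that chain, $L(\mu)$ occurs in both $M(\nu)$ and $M(\nu-s\delta)$. Apply Lemma \ref{lem:cas} to both and subtract. This gives (b).

If $p\nmid2\det C$, the moves in (a) and (b) are instances of $\uparrow$. If $p=2$, the congruence defining $\uparrow$ always holds. So the conjecture is true in both cases.

Now let $p$ be an odd divisor of $\det C$. By \cite[Main Theorem]{BK02}, the Gram determinant of $V_\ZZ(\varpi_0)$ in weight $\varpi_0-\delta$ is $\det C$, or $\frac12\det C$ in type $A_{2l-1}^{(2)}$. So $\varpi_0-\delta$ is a weight of the radical of $V(\varpi_0)$. The dominant weights of $V(\varpi_0)$ are the $\varpi_0-s\delta$, and hence $L(\varpi_0-\delta)$ is a composition factor.

On the other hand, $\nu'\uparrow\nu$ implies $p\mid 2c(\nu'+\rho,\nu+\rho)$. The conjecture would therefore give $p\mid(\varpi_0+\rho,\delta)$. In the types concerned, this number is $1+h^\vee$ or $2(1+h^\vee)$, while $p\mid h^\vee$. So the conjecture fails.
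\end{proof}

\section{Irreducible Weyl modules}
\subsection{A sum formula}
From now on $\fg$ is untwisted of type ADE, $\ld\in X^+$ has level $k>0$, and $k'=k+h^\vee$. Let $v_p$ be the $p$-adic valuation, and let $\det_\nu$ be the Gram determinant of the contravariant form on $V_\ZZ(\ld)_\nu$. Then
\[
\cD(\ld)=\sum_\nu v_p(\det\nolimits_\nu)\,e^\nu
\]
is the sum of the characters of the proper terms of the Jantzen filtration of $V(\ld)$. It vanishes if and only if $V(\ld)$ is irreducible. Put $\chi(\nu)=\sum_{w\in W}(-1)^{l(w)}\ch M(w\cdot\nu)$.

\begin{thm}\label{thm:sum}
We have
\begin{align*}
\cD(\ld)={}&\sum_{\beta\in\Phi_\re^+}\ \sum_{0<n<\g{\ld+\rho,\beta^\vee}}v_p\big(\g{\ld+\rho,\beta^\vee}-n\big)\,\chi(\ld-n\beta)\\
&+v_p\big((k')^r\det C\big)\sum_{m,n\ge1}\chi(\ld-mn\delta).
\end{align*}
\end{thm}

The proof uses Euler characteristics of torsion homology groups, as Andersen and Kulkarni \cite{AK08} did for finite types. It needs two lemmas. In both we use Garland's $\ZZ$-basis of $U_\ZZ^-$ \cite{Gar78,Mit85}. This consists of ordered products of divided powers of real root vectors and of a basis element of $\mathrm{Sym}^{\otimes r}$. Here $\mathrm{Sym}$ is the ring of symmetric functions over $\ZZ$, and $h_i\otimes t^{-m}$ is the $m$th power sum in the $i$th factor.

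\begin{lem}\label{lem:im}
We have $J_{s\delta}(\nu)=\pm\big((\nu+\rho,\delta)^r\det C\big)^{\mathsf d(s)}$, where $\mathsf d(s)$ is the number of divisors of $s$.
\end{lem}
\begin{proof}
By \cite[Theorem 1]{KK79} this holds up to a constant, which we read off from the terms of top degree in $\nu$. As in the proof of that theorem, the top term of the Shapovalov determinant is the Gram determinant of the form on the symmetric algebra of $\fn^-$ induced by the pairings $(e,f)\mapsto\nu([e,f])$ on opposite root spaces. By Garland's basis and the additivity of $B$, only the tensor factor $\mathrm{Sym}^{\otimes r}$ contributes to $J_{s\delta}$.

On this factor, the $m$th power sums have Gram matrix $mA$, where $A=(\nu,\delta)C$. If $A$ were the identity, this would be the Hall inner product, which is unimodular. Replacing the identity by $A$ multiplies the Gram determinant of the $n$th symmetric power of an $r$-dimensional space by $(\det A)^{\binom{n+r-1}{r}}$. For each $m$, this adds $[\det A]\sum_{n\geq1}e^{mn\delta}$ to $B$. Summing over $m$ gives the result.
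\end{proof}

\subsection{A vanishing lemma}
For a graded $U_\KK^-$-module $Y$, write $H_*(Y)=\Tor_*^{U^-_\KK}(\KK,Y)$. The following is a form of Kempf's vanishing theorem; compare Mathieu's theorem for Schubert varieties \cite{Mat88}.

\begin{lem}\label{lem:kempf}
If $\mu\in X^+$ and $\mu<\ld$, then $H_*(V(\ld))_\mu=0$.
\end{lem}
\begin{proof}
We consider graded $U_\KK^-$-modules with finite-dimensional weight spaces and weights bounded above. Call such a module $Y$ an \emph{$i$-module} if the action extends to the $e_i^{(n)}$ and is locally finite for the $i$th copy of $SL_2$. For an $i$-module,
\begin{equation}\label{eq:dem}
H_*(Y)_{-\varpi_i}=0 .
\end{equation}
Indeed, the Hochschild--Serre spectral sequence for the nilradical of the $i$th minimal parabolic reduces this to $SL_2$. There it follows from the tensor identity and the acyclicity of $\mathcal O_{\mathbb P^1}(-1)$ \cite[I.4.8, II.5.2]{Jan03}.

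We also use Kashiwara's results on Demazure modules \cite[\S\S3--4]{Kas93}, \cite[\S8.2]{Kas94}, \cite[\S2]{Kas05}. Let $v_\xi$ be an extremal vector in an integrable highest or lowest weight module. Then $U_\ZZ^-v_\xi$ is spanned by part of the global basis. This part meets each $i$-string in nothing, in the whole string, or in its lowest element. If $\xi(h_i)\ge0$, then $U_\KK^-v_\xi$ is an $i$-module, and its basis is the union of the $i$-strings that meet the basis of $U_\KK^-v_{s_i\xi}$.

In the last situation, filter $U_\KK^-v_\xi/U_\KK^-v_{s_i\xi}$ by the total degree in the $\af_j$ with $j\neq i$, and then by string length. Each factor is a Weyl module for $SL_2$ modulo its lowest weight line. So it has the form $Z\otimes\KK_{\varpi_i}$ with $Z$ an $i$-module. Write $\cH(Y)=H_*(Y)_0$. By \eqref{eq:dem},
\begin{equation}\label{eq:dem2}
\cH(U_\KK^-v_{s_i\xi}\otimes Y)\cong\cH(U_\KK^-v_\xi\otimes Y)\quad\text{for every $i$-module }Y .
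\end{equation}

For $w\in W$, let $B_w=U_\KK^-v_{w\ld}\subset V(\ld)$. Let $A_w=U_\KK^-v_{-w\mu}$, inside the Weyl module of lowest weight $-\mu$. We must show that $\cH(A_1\otimes B_1)=0$. If $s_iw>w$, then $B_w$ and $A_{s_iw}$ are $i$-modules, and \eqref{eq:dem2} gives
\[
\cH(A_w\otimes B_w)\cong\cH(A_{s_iw}\otimes B_w)\cong\cH(A_{s_iw}\otimes B_{s_iw}).
\]
So it suffices to find one $w$ with $\cH(A_w\otimes B_w)=0$. The functor $\cH$ sees only weights $\ge0$, and the top weight of $A_w\otimes B_w$ is $w(\ld-\mu)$. If $\ld-\mu\notin\ZZ\delta$, we can choose $w$ with $w(\ld-\mu)\notin Q^+$, and we are done.

Let $\ld-\mu=s\delta$. Write $\fg'=\fn'_-\oplus\fh'\oplus\fn'_+$ and $\fn^-=\mathfrak a\oplus\mathfrak c$, where
\[
\mathfrak a=\fn'_-[t^{-1}],\qquad\mathfrak c=t^{-1}(\fh'\oplus\fn'_+)[t^{-1}] .
\]
Let $w$ be the translation by $j$ times the sum of the negative roots of $\fg'$, with $j$ large. For $m$ in any bounded range fixed in advance, $v_{w\ld}$ is killed by $\fn'_-t^m$, and $v_{-w\mu}$ is killed by $\fn'_+t^m$. Moreover, $t\fh'[t]$ kills $v_{w\ld}$, and $\mathfrak c$ kills $v_{-w\mu}$.

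We claim that the maps $U(\mathfrak c)_\KK\to B_w$ and $U(\mathfrak a)_\KK\to A_w$ are bijective in degrees $\ge-s\delta$. By Garland's basis they are surjective over $\ZZ$ in these degrees, so it is enough to prove injectivity over $\QQ$. Consider the vectors $buv_{w\ld}$, where $b$ and $u$ are PBW monomials in $t^{-1}\fn'_+[t^{-1}]$ and $t^{-1}\fh'[t^{-1}]$. The contravariant pairing of $buv_{w\ld}$ with $b'u'v_{w\ld}$ is a polynomial in $j$ of degree at most $\min(\deg b,\deg b')$. If $\deg b=\deg b'$, its coefficient of $j^{\deg b}$ is $\delta_{b,b'}\g{uv_{w\ld},u'v_{w\ld}}$ times a nonzero constant depending only on $b$. The last pairing is that of a Heisenberg Fock space of level $k>0$. It is nondegenerate and independent of $j$. So the Gram determinant is nonzero for large $j$. The same argument, without $u$, applies to $A_w$. This proves the claim.

We may therefore replace $A_w$ by $U_\KK^-\otimes_{U(\mathfrak c)_\KK}\KK_{-w\mu}$. The tensor identity and Shapiro's lemma give
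\[
\cH(A_w\otimes B_w)\cong\Tor_*^{U(\mathfrak c)_\KK}(\KK,B_w)_{w\mu}.
\]
This is zero, because in the relevant degrees $B_w$ is free on a generator of weight $w\ld\neq w\mu$.
\end{proof}

\subsection{Proof of the sum formula}
\begin{proof}[Proof of Theorem \ref{thm:sum}]
As $\cD(\ld)$ is $W$-invariant, it equals $\sum c_\mu\chi(\mu)$, summed over dominant $\mu<\ld$. Here $c_\mu$ is also the coefficient of $\ch M(\mu)$ in the expansion of $\cD(\ld)$ in Verma characters. Fix $\mu$, and put $x=\mu+\rho$ and $y=\ld+\rho$. Note that $c(x,y)>0$.

Let $R=\ZZ_{(p)}$. By a \emph{lattice} we mean a graded $U_R$-module $L$ with free weight spaces of finite rank and weights $\le\ld$, such that the Casimir operator acts on $L_\QQ$ by the same scalar as on $V_\QQ(\ld)$. Let $L^\vee$ be its contravariant dual. The reduced bar complex computing $\Tor^{U_R^-}_*(R,L)_\mu$ is a finite complex of free $R$-modules of finite rank. Its homology is torsion, by the usual Casimir argument \cite{GL76}, since $c(x,y)\ne0$. Let $\eu(L)$ be the alternating sum of the lengths of these homology groups.

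Suppose that $L'\to L$ is injective with torsion cokernel $T$ in weights $\geq\mu$. Counting lengths in the bar complex of $T$ gives
\begin{equation}\label{eq:eu}
\eu(L)-\eu(L')=\text{coefficient of $\ch M(\mu)$ in }\textstyle\sum_\nu\operatorname{length}(T_\nu)\,e^\nu .
\end{equation}
Hence $\varepsilon(L)=\eu(L)+\eu(L^\vee)$ depends only on $L_\QQ$. It is additive in short exact sequences, and it vanishes if $L$ has no weight $\ge\mu$. Using local composition series, we see that $\varepsilon(L)$ is a linear function of $\ch L$.

Lemma \ref{lem:kempf} gives $\eu(V_R(\ld))=0$. So \eqref{eq:eu} and the Weyl--Kac formula yield
\[
c_\mu=\varepsilon(V_R(\ld))=\sum_{w\cdot\ld\ge\mu}(-1)^{l(w)}\varepsilon(M_R(w\cdot\ld)).
\]
For $\nu=w\cdot\ld\geq\mu$ we claim that $\varepsilon(M_R(\nu))=v_p(J_{\nu-\mu}(\nu))$. The number $J_{\nu-\mu}(\nu)$ is nonzero by \eqref{eq:Jcl} and Lemma \ref{lem:im}, as $\mu$ is dominant. Also $\eu(M_R(\nu))=0$, since $M_R(\nu)$ is free over $U_R^-$. Now add $p^A\rho$ to both $\nu$ and $\mu$, with $A$ large. The differentials of the bar complex of $M_R(\nu)^\vee$ change by $p$-adically small amounts. Since that complex is exact over $\QQ$, their ranks and elementary divisors do not change. Neither does $v_p(J_{\nu-\mu}(\nu))$. But now $M_R(\nu)\to M_R(\nu)^\vee$ is injective in weights $\geq\mu$, and the claim follows from \eqref{eq:eu}.

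Define $\sgn(z)=(-1)^{l(w)}$ if $z=wy$, and $\sgn(z)=0$ if $z\notin Wy$. For $m,n\geq1$ let
\begin{equation}\label{eq:a}
a(n,m)=\sum_{\beta\in\Phi_\re,\ \g{x,\beta^\vee}=m-n}\sgn(x+n\beta).
\end{equation}
In this sum $s_\beta(x+n\beta)=x-m\beta$, so $a(m,n)=-a(n,m)$. By \eqref{eq:Jcl}, the real roots contribute
\begin{equation}\label{eq:real}
\sum_{m>n}a(n,m)\big(v_p(m)-v_p(n)\big)=\sum_{m,n\geq1}a(n,m)\,v_p(m)
\end{equation}
to $c_\mu$. A term of \eqref{eq:a} with $x+n\beta=wy$ corresponds to the positive root $\beta'=w^{-1}\beta$, for which $\g{y,\beta'^\vee}=m+n$ and $y-n\beta'=w^{-1}x$. So \eqref{eq:real} is the coefficient of $\chi(\mu)$ in the first sum of the theorem. Finally, $w\cdot\ld-\mu\in\ZZ\delta$ forces $w=1$, and Lemma \ref{lem:im} gives the second sum.
\end{proof}

\begin{cor}\label{cor:irr}
For untwisted ADE types, if $p\equiv1\pmod{k+h^\vee}$, then every Weyl module of level $k$ is irreducible. In particular, there is no nonzero homomorphism between two of them with different highest weights.
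\end{cor}
\begin{proof}
We have $p>k'>h^\vee\ge\det C$, so the second sum in Theorem \ref{thm:sum} vanishes. It remains to show that \eqref{eq:real} is zero. By \eqref{eq:cost}, only pairs with $mn=c(x,y)$ contribute.

For such a pair, the roots $\beta$ in \eqref{eq:a} correspond bijectively to their finite parts $\af$. These are the roots of $\fg'$ with $\g{x,\af^\vee}\equiv m-n\pmod{k'}$. The weight $x+n\beta$ has the same level and norm as $y$, and translations in $W$ have even length. So $\sgn(x+n\beta)$ depends only on the finite part of $x+n\af$ modulo $k'$ times the root lattice of $\fg'$. Thus, subject to $mn=c(x,y)$, the number $a(n,m)$ depends only on $n$ and $m$ modulo $k'$.

Write $(n,m)=(p^in_0,\,p^jm_0)$ with $p\nmid n_0m_0$, and pair it with $(p^im_0,\,p^jn_0)$. This involution preserves $mn$ and $v_p(m)$. Since $p\equiv1\pmod{k'}$, it interchanges the residues of $n$ and $m$, and so it changes the sign of $a(n,m)$. Hence \eqref{eq:real} vanishes.
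\end{proof}

\end{document}
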